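\documentclass[onecolumn,pra,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Complete Mean-Field Phase Diagram of Bose-Fermi Superfluid Mixtures
at Finite Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose condensate immersed in a paired Fermi gas can dissolve in it or
separate from it. At finite temperature this competition has been studied
numerically for selected couplings and by Landau expansion. We determine the
phase diagram of the standard three-dimensional mean-field model at all
temperatures, densities and fermion scattering lengths. The solution rests on
two inequalities that we prove for the BCS state throughout the BCS-BEC
crossover: the compressibility $\partial n/\partial\mu$ increases with $\mu$,
and the static density response is largest at zero wave vector. It follows
that two phases containing bosons never coexist, that no finite-wavelength
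instability precedes demixing, and that one inequality between pressures
decides miscibility. On the BCS side and at unitarity there are exactly two
threshold temperatures $T_1<T_2$. A mixture of two superfluids exists only
below $T_1$, and pairing triggers demixing when $T_1<T_c<T_2$. We also
classify phase separation in one dimension at zero temperature, for both the
BCS and the exact fermionic equation of state.
\end{abstract}
\maketitle

\section{Introduction}

Ultra-cold atoms have provided the first laboratory systems in which a Bose
and a Fermi superfluid occupy the same volume \cite{Salomon,Yao,Roy}. Such a
mixture has to survive the repulsion between its components. Pairing makes the
Fermi gas more compressible and so favors demixing, while demixing changes the
fermion density and with it the pairing. The superfluid transition and phase
separation must therefore be treated together.

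At zero temperature, Viverit, Pethick and Smith \cite{Viverit} solved the
problem for ideal fermions. They found that a pure Fermi gas can coexist with
a mixture or with a pure Bose gas, and that nothing else can coexist. The
result carries over to unitarity by scaling, and other couplings have been
treated numerically \cite{Salasnich,Tylutki}. At finite temperature,
Ramachandhran, Bhongale and Pu \cite{RBP} computed the phase diagram for one
set of couplings and found that cooling through the critical temperature $T_c$
of the fermions can drive demixing. Fodor and Ling \cite{Fodor} studied the
same model numerically at one coupling, and analytically with a quartic Landau
expansion and the ideal-gas fermion density. They found a tricritical point
and the coexistence pattern of Ref.~\cite{Viverit}, and observed that the
superfluid mixture disappears on heating.

These studies leave the general diagram undetermined. A continuous transition
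coupled to a compressible medium can become first order \cite{Rice,Larkin},
and we shall see that the quartic Landau coefficient of the mixture does change
sign. One might then expect a normal and a superfluid mixture to coexist,
which a quartic expansion can neither confirm nor exclude. Moreover,
Refs.~\cite{RBP,Fodor} test stability only against uniform perturbations.

Here we settle both questions for all parameters of the model. In
Sec.~\ref{secTheory} we prove the two inequalities on which the solution
rests, Eqs.~(\ref{main1}) and (\ref{main2}). To our knowledge both are new.
In Sec.~\ref{secPD} we derive the phase diagram from them. It contains a whole
temperature interval $T_1<T<T_2$ that is absent from the Landau analysis of
Ref.~\cite{Fodor}, and this interval is where the effect found in
Ref.~\cite{RBP} occurs. Section~\ref{secLDA} treats trapped mixtures in the
local density approximation (LDA), and Sec.~\ref{sec1D} treats one dimension.

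\section{Theory}
\label{secTheory}

We use the model of Refs.~\cite{RBP,Fodor}, with $\hbar=k_B=1$. A condensate
of density $n_b\ge0$ and coupling $\lambda_b>0$ repels two equally populated
fermion spin states with strength $\lambda_{bf}>0$. The fermions have mass $m$
and coupling $\lambda_f=4\pi a_f/m$, and we allow any real $1/a_f$. The
grand-canonical free energy density is
\begin{gather}
f=\tfrac12\lambda_b n_b^2-\mu_b n_b-F(\nu,\Delta^2),\qquad
\nu=\mu_f-\lambda_{bf}n_b, \label{free}\\
F(\nu,x)=\frac{x}{\lambda_f}+\sum_k\Big[2T\ln\Big(2\cosh\frac{E_k}{2T}\Big)
-\xi_k-\frac{x}{2\varepsilon_k}\Big]. \label{F}
\end{gather}
Here $\varepsilon_k=k^2/2m$, $\xi_k=\varepsilon_k-\nu$,
$E_k=(\xi_k^2+x)^{1/2}$, and
$\sum_k=c\int_0^\infty\sqrt\varepsilon\,d\varepsilon$ with
$c=(2m)^{3/2}/4\pi^2$. Subscripts $\nu,x,y,T$ will denote partial derivatives.

The bosons act on the fermions only through the effective chemical potential
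$\nu$. We therefore introduce the pressure, density and compressibility of the
Fermi gas, together with an induced coupling $g$:
\begin{equation}
P(\nu)=\max_{x\ge0}F(\nu,x),\qquad n=P',\qquad \kappa=P'',\qquad
g=\lambda_{bf}^2/\lambda_b .
\end{equation}

\subsection{Equilibrium and stability conditions}
\label{secconv}

The idea is to integrate over momentum at fixed Matsubara frequency
$\omega_j=(2j+1)\pi T$, $j\ge0$, starting from
$\ln\cosh(E/2T)=\sum_j\ln(1+E^2/\omega_j^2)$. For $y>0$ let
$z=-\nu+i\sqrt y$ and
\begin{equation}
r=\sqrt{\nu^2+y},\qquad p=\mathrm{Re}\sqrt z=\sqrt{(r-\nu)/2},\qquad
\psi(\nu,y)=\tfrac43p^3+2\nu p .
\end{equation}
For a constant $s$, put $D=\partial_\nu+s\,\partial_y$ and $\sigma=s/4p^2$.
From $r=2p^2+\nu$ we have
\begin{equation}
Dr=\frac{2\nu+s}{2r},\qquad Dp=-\frac{p(1-\sigma)}{2r},\qquad
D\sigma=\frac{\sigma(1-\sigma)}{r}. \label{Dp}
\end{equation}
Applying these rules three times gives
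\begin{equation}
D\psi=p(1+\sigma),\qquad D^2\psi=-\frac{p(1-\sigma)^2}{2r},\qquad
D^3\psi=\frac{p(1-\sigma)^2}{4r^3}\big[(1+3\sigma)r+2\nu+s\big]. \label{Dpsi}
\end{equation}
In particular $\psi_\nu=p$ and $\psi_y=1/4p$. Since
$\xi^2+y=|\varepsilon+z|^2$, the momentum integrals we need are
\begin{equation}
\int_0^\infty\!\frac{\sqrt\varepsilon\,d\varepsilon}{\xi^2+y}
=\frac{\pi}{2p}=2\pi\psi_y,\qquad
\int_0^\infty\!\sqrt\varepsilon\,\partial_\nu^3\ln(\xi^2+y)\,d\varepsilon
=-\frac\pi2\mathrm{Re}\,z^{-3/2}=2\pi\psi_{\nu\nu\nu}.
\end{equation}
Hence, if $\partial$ stands for $\partial_x^2$, $\partial_\nu\partial_x$ or
any third derivative in $(\nu,x)$,
\begin{equation}
\partial F=4\pi cT\sum_j\partial\psi(\nu,y_j),\qquad y_j=\omega_j^2+x .
\label{rep}
\end{equation}
The sum and the integral may be interchanged because, for these derivatives,
the integral of the absolute value of the $j$th term is $O(\omega_j^{-3/2})$.
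At $T=0$ and $x>0$ the same formulas hold with
$T\sum_j\to\int_0^\infty d\omega/2\pi$.

\medskip\noindent\emph{(1) First derivatives:}
Equations (\ref{Dpsi}) and (\ref{rep}) give
\begin{equation}
F_{\nu x}=\frac{\pi cT}{2}\sum_j\frac1{p_jr_j}>0,\qquad
F_{xx}=-\frac{\pi cT}{8}\sum_j\frac1{p_j^3r_j}<0 . \label{second}
\end{equation}
Also $F_x\to-\infty$ as $x\to\infty$. Thus $F$ has a unique maximizer
$x(\nu)=\Delta^2$, and both $x(\nu)$ and $n=F_\nu$ are continuous.

For $T>0$, $F_x(\nu,0)$ increases with $\nu$ from $-\infty$ to $+\infty$, so
it vanishes at a single point $\nu_c(T)$. The fermions are normal for
$\nu\le\nu_c$. For $\nu>\nu_c$ they are superfluid and obey the gap equation
$F_x=0$. At $T=0$, $F_x(\nu,0^+)$ equals $1/\lambda_f-\frac\pi2c\sqrt{-\nu}$
for $\nu\le0$ and $+\infty$ for $\nu>0$. Then $\nu_c=0$ if $1/a_f\le0$ and
$\nu_c=-1/(2ma_f^2)$ otherwise, and $n=0$ for $\nu\le\nu_c$.

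Differentiating the gap equation gives the slope
\begin{equation}
s\equiv\frac{dx}{d\nu}=-\frac{F_{\nu x}}{F_{xx}}
=\frac{\sum_j4p_j^2\,(p_j^3r_j)^{-1}}{\sum_j(p_j^3r_j)^{-1}}
>4\max(0,-\nu). \label{slope}
\end{equation}
The inequality holds because $s$ is a weighted mean of the numbers
$4p_j^2=2(r_j-\nu)$, and $r_j>|\nu|$.

\medskip\noindent\emph{(2) Second derivatives:}
The compressibility is
\begin{equation}
\kappa=\kappa_0\equiv c\int_0^\infty
\frac{\varepsilon^{-1/2}\,d\varepsilon}{e^{\xi/T}+1}\quad(\nu<\nu_c),\qquad
\kappa=F_{\nu\nu}+2sF_{\nu x}+s^2F_{xx}\quad(\nu>\nu_c). \label{kappa}
\end{equation}
Let $\kappa_\pm(T)$ be its limits as $\nu\to\nu_c^\pm$. For $T>0$ it jumps
upward at the transition, by
\begin{equation}
\kappa_+-\kappa_-=J(\nu_c,T),\qquad
J\equiv\frac{F_{\nu x}^2}{|F_{xx}|}\bigg|_{x=0}>0 . \label{jump}
\end{equation}
At $T=0$ we have $\kappa_-=0\le\kappa_+$.

\medskip\noindent\emph{(3) Third derivative:}
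For $T>0$, $\kappa_0$ is strictly increasing in $\nu$. In the superfluid we
differentiate Eq.~(\ref{kappa}) along $x(\nu)$. The derivative of $s$ drops
out, since it multiplies $F_{\nu x}+sF_{xx}=0$. What remains is the third
derivative of $F$ in the fixed direction $(1,s)$. By Eqs.~(\ref{Dpsi}) and
(\ref{rep}),
\begin{equation}
\boxed{\;\frac{d\kappa}{d\nu}=\pi cT\sum_j\frac{p_j(1-\sigma_j)^2}{r_j^3}
\big[(1+3\sigma_j)r_j+2\nu+s\big]>0 .\;} \label{main1}
\end{equation}
Indeed, Eq.~(\ref{slope}) gives $\sigma_j>0$ and $2\nu+s>0$, so every bracket
is positive. The factor $1-\sigma_j$ vanishes for at most one frequency,
because $p$ increases strictly with $y$.

This is our first inequality. \emph{For every $T\ge0$ and every $a_f$, the
compressibility increases strictly with $\nu$ wherever $n>0$.} It tends to
zero as $\nu\to-\infty$. It tends to infinity as $\nu\to\infty$, because
$P\ge F(\nu,0)$ grows at least like $\nu^{5/2}$.

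\subsection{Stability at finite wave vector}
\label{secq}

We next allow modulated perturbations. The response functions of the BCS state
are well known \cite{Minguzzi} and have been applied to mixtures \cite{Zheng}.
For fermions alone, translation invariance of the minimizer has been proved
for a class of radial potentials in an interval below $T_c$ \cite{Deuchert}.
What we need is a bound on the density response at all $q$ and $T$.

Take a uniform stationary state with $n_b>0$, $n>0$ and $\nu\ne\nu_c$. Add
$\sqrt2\,\delta n\cos\mathbf q\cdot\mathbf r$ to $n_b$ and
$\sqrt2\,(v_1-iv_2)\cos\mathbf q\cdot\mathbf r$ to $\Delta$, and put
$v_3=\lambda_{bf}\delta n$. The Bogoliubov--de Gennes matrix
$\xi\tau_3+\Delta\tau_1$ then changes by
$\sqrt2\,\mathbf v\cdot\boldsymbol\tau\cos\mathbf q\cdot\mathbf r$. Different
Fourier modes decouple at second order, and a modulation of the condensate
phase only adds energy. Including the kinetic energy of the bosons, of mass
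$m_b$, the second-order change $\delta f$ is given by
\begin{gather}
2\,\delta f=\Big(\lambda_b+\frac{q^2}{4m_bn_b}\Big)\delta n^2-Q_q,
\label{deltaf}\\
Q_q=\frac{2(v_1^2+v_2^2)}{\lambda_f}
+\sum_k\Big[\mathcal K(\xi_{\mathbf k},\xi_{\mathbf k+\mathbf q})
-\frac{v_1^2+v_2^2}{\varepsilon_k}\Big].
\end{gather}
Here $\mathcal K=-2T\sum_j\mathrm{Re\,tr}[G\,\mathbf v\!\cdot\!\boldsymbol\tau\,
G'\,\mathbf v\!\cdot\!\boldsymbol\tau]$ is the usual bubble, with
$G=(\xi\tau_3+\Delta\tau_1-i\omega_j)^{-1}$ and $G'$ the same at $\xi'$.
Taking the trace,
\begin{equation}
\mathcal K(\xi,\xi')=4T\sum_j\frac{(y_j+\xi\xi')|\mathbf v|^2
-2(\xi v_3+\Delta v_1)(\xi'v_3+\Delta v_1)}{L_j},\qquad
L_j=(\xi^2+y_j)(\xi'^2+y_j).
\end{equation}
We drop the index $j$ and rearrange the numerator as
\begin{equation}
\Big(v_3^2-\frac{\Delta^2v_1^2}{y}\Big)(y-\xi\xi')-2\Delta v_1v_3(\xi+\xi')
+\Big(v_2^2+\frac{\omega^2v_1^2}{y}\Big)(y+\xi\xi'). \label{num}
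\end{equation}
Let $\langle\cdot\rangle$ be the uniform average over $u$ between $\xi$ and
$\xi'$. Then
\begin{equation}
\frac{y-\xi\xi'}{L}=\Big\langle\frac{y-u^2}{(u^2+y)^2}\Big\rangle,\qquad
\frac{\xi+\xi'}{L}=\Big\langle\frac{2u}{(u^2+y)^2}\Big\rangle,\qquad
\frac{y+\xi\xi'}{L}\le\Big\langle\frac1{u^2+y}\Big\rangle .
\end{equation}
The two equalities follow from the primitives $u/(u^2+y)$ and $-1/(u^2+y)$.
Multiplied by $\sqrt y\,|\xi-\xi'|$, the inequality reads
$\sin\theta\cos\theta\le\theta$, where
$\theta=|\arctan(\xi/\sqrt y)-\arctan(\xi'/\sqrt y)|$. The last coefficient in
Eq.~(\ref{num}) is nonnegative, so
\begin{equation}
\mathcal K(\xi,\xi')\le\int_0^1\varphi\big((1-t)\xi+t\xi'\big)\,dt,\qquad
\varphi(u)\equiv\mathcal K(u,u).
\end{equation}

The function $\varphi(u)$ is the second derivative along $\mathbf v$ of the
convex function $\mathbf h\mapsto2T\ln[2\cosh(|\mathbf h|/2T)]$ at
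$\mathbf h=(\Delta,0,u)$. For $\mathbf v\ne0$ it is positive, except at $T=0$
for at most one $u$. We now use
\[
(1-t)\xi_{\mathbf k}+t\xi_{\mathbf k+\mathbf q}
=\xi_{\mathbf k+t\mathbf q}+t(1-t)\varepsilon_q
\]
and shift $\mathbf k$. The shift is allowed: the integrand is a multiple of
$k^{-2}$ up to $O(k^{-4})$, so displacing a cutoff sphere of radius $\Lambda$
changes the integral by $O(1/\Lambda)$. For $q\ne0$ we obtain
\begin{equation}
Q_0-Q_q\ge c\int_0^1\!dt\int_0^\infty\!d\varepsilon\,
\Big[\sqrt\varepsilon-\sqrt{\max\{\varepsilon-t(1-t)\varepsilon_q,\,0\}}\Big]
\varphi(\varepsilon-\nu)>0 .
\end{equation}

The static density response $\chi(q)$, with the amplitude and phase of the gap
free to relax, is the maximum of $Q_q$ over $v_1,v_2$ at $v_3=1$. For $Q_0$
this maximum is $\kappa$. Hence
\begin{equation}
\boxed{\;\chi(q)<\kappa\quad\text{for all }q\ne0 .\;} \label{main2}
\end{equation}
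By Eq.~(\ref{deltaf}), \emph{a mixture with $g\kappa<1$ is stable against
small static perturbations of every wavelength}, whatever the mass ratio. If
$g\kappa>1$, it is unstable at long wavelengths.

\section{Finite Temperature Phase Diagram}
\label{secPD}

As in Refs.~\cite{RBP,Fodor}, the equilibrium phases are the global minima of
Eq.~(\ref{free}). Minimizing over $\Delta$ leaves
\begin{equation}
W(n_b)=\tfrac12\lambda_bn_b^2-\mu_bn_b-P(\mu_f-\lambda_{bf}n_b),\qquad
W''=\lambda_b[1-g\kappa(\nu)].
\end{equation}
By Sec.~\ref{secconv} there is a unique $\nu_s(T)$ such that $g\kappa<1$ for
$\nu<\nu_s$ and $g\kappa>1$ for $\nu>\nu_s$. So $W$ is strictly concave for
$n_b<(\mu_f-\nu_s)/\lambda_{bf}$ and strictly convex beyond. It has at most
one local minimum with $n_b>0$. \emph{Two phases that both contain bosons
therefore never coexist, even metastably.} In particular, the superfluid
transition inside a mixture is always continuous.

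It remains to compare this minimum with the pure Fermi gas at $n_b=0$. At a
stationary point, $\mu_b=\lambda_bn_b+\lambda_{bf}n(\nu)$, and integration by
parts gives
\begin{equation}
W(n_b)-W(0)=H(\nu,\mu_f)\equiv
\int_\nu^{\mu_f}(\mu_f-u)\Big[\kappa(u)-\frac1g\Big]du . \label{H}
\end{equation}
There are two cases.

(a) If $\mu_f\le\nu_s$, then $W$ is strictly convex and $H<0$ for all
$\nu<\mu_f$. Bosons enter continuously at $\mu_b=\lambda_{bf}n(\mu_f)$, and
every boson density is stable.

(b) If $\mu_f>\nu_s$, then $H>0$ for $\nu_s\le\nu<\mu_f$. As $\nu$ is lowered
below $\nu_s$, $H$ decreases strictly to $-\infty$, so it has a unique zero
$\nu_*<\nu_s$. On this branch $\mu_b$ increases with $n_b$. There is thus
exactly one first-order transition as $\mu_b$ is raised, at which $n_b$ jumps
from zero to $n_b^*$:
\begin{equation}
n_b^*=\frac{\mu_f-\nu_*}{\lambda_{bf}},\qquad
\mu_b^*=\lambda_bn_b^*+\lambda_{bf}n(\nu_*),\qquad H(\nu_*,\mu_f)=0 .
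\label{binodal}
\end{equation}
We call $0<n_b<n_b^*$ the miscibility gap.

In both cases the stationary point is a global minimum exactly when $H\le0$.
Evaluating Eq.~(\ref{H}), we conclude that \emph{a uniform mixture with
densities $n_b>0$ and $n_f=n(\nu)$ is an equilibrium state if and only if}
\begin{equation}
P(\nu)+\lambda_{bf}n_bn_f+\tfrac12\lambda_bn_b^2\;\ge\;P(\nu+\lambda_{bf}n_b).
\label{criterion}
\end{equation}
The left side is the pressure of the mixture and the right side that of pure
fermions at the same $\mu_f$. The other two tests of Ref.~\cite{RBP},
positivity of the Hessian and comparison with pure bosons, follow from this
one.

The phase boundary is monotonic. At $\nu=\nu_*$ we have
$\partial H/\partial\nu>0$ and, using $H=0$,
\[
(\mu_f-\nu_s)\frac{\partial H}{\partial\mu_f}
=\int_{\nu_*}^{\mu_f}(u-\nu_s)\Big[\kappa(u)-\frac1g\Big]du>0 .
\]
Moreover, for each $\nu<\nu_s$, $H$ is negative at $\mu_f=\nu_s$ and positive
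at large $\mu_f$. So $\nu_*$ decreases strictly from $\nu_s$ to $-\infty$ as
$\mu_f$ increases from $\nu_s$. If $\nu_s>\nu_c$, there is therefore a unique
value $\mu_f=\mu_e$ at which $\nu_*=\nu_c$.

The exclusion of two condensed phases needs only that $W'$ be convex. It
persists if $\lambda_bn_b$ is replaced by any convex boson chemical potential
$\mu_B(n_b)$, for instance one with the Lee--Huang--Yang term. It also persists
with a Hartree--Fock thermal cloud, where $n_b=n_0+n_{\rm th}$,
$\mu_B=\lambda_b(n_0+2n_{\rm th})$ and
$n_{\rm th}\propto\mathrm{Li}_{3/2}(e^{-\lambda_bn_0/T})$. Indeed, $n_{\rm th}$
is convex in the condensate density $n_0$, so
$d\mu_B/dn_b=\lambda_b[2-(1+dn_{\rm th}/dn_0)^{-1}]$ increases along the
physical condensed branch $dn_b/dn_0>0$.

\subsection{Zero-Temperature limit}

At $T=0$, a state with $n_b>0$ and $\nu\le\nu_c$ is a pure Bose gas. By the
above it never coexists with a mixture, as Ref.~\cite{RBP} asserted on
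numerical grounds.

For $1/a_f\le0$, $P$ is at most its value at unitarity, which is proportional
to $\nu^{5/2}$, so $\kappa_+=0$. For $1/a_f>0$, at threshold
$F_{\nu\nu}=0$, $F_{\nu x}=\pi c/(4|\nu_c|^{1/2})$ and
$F_{xx}=-\pi c/(32|\nu_c|^{3/2})$, so $\kappa_+=4/\lambda_f$.

If $g\kappa_+<1$, then $\nu_s>\nu_c$. Pure fermions coexist with a mixture for
$\nu_s<\mu_f<\mu_e$, and with pure bosons for $\mu_f\ge\mu_e$. This proves the
pattern of Ref.~\cite{Viverit} across the crossover. As a check,
$P\propto\nu^{5/2}$ gives $\mu_e/\nu_s=225/64$, in agreement with the values
$25/16$ and $4/9$ of Ref.~\cite{Fodor}.

If instead $a_f>0$ and $4\lambda_{bf}^2\ge\lambda_b\lambda_f$, then
$\nu_s=\nu_c$. This is the familiar immiscibility condition for dilute atoms
and dimers. We now see that it excludes mixing at every density.

\subsection{Finite-Temperature scenario}

\subsubsection{Generic features}

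For $T>0$ and any $a_f$, the diagram in the $(\mu_f,\mu_b)$ plane takes one of
three forms.

(i) If $g\kappa_+<1$, then $\nu_s>\nu_c$. Mixtures of two superfluids exist,
with $\nu_c<\nu<\nu_s$. The first-order line starts at a tricritical point
$\mu_f=\nu_s$ in the superfluid region. The superfluid transition of the
mixture meets this line at a critical end point $\mu_f=\mu_e$.

(ii) If $g\kappa_-\le1\le g\kappa_+$, then $\nu_s=\nu_c$. The first-order line
starts exactly on the superfluid transition of the pure fermions, and all
along it the pure Fermi superfluid coexists with a normal mixture. No mixture
of two superfluids is even locally stable.

(iii) If $g\kappa_->1$, then $\nu_s<\nu_c$. The tricritical point lies in the
normal region, and again no mixture of two superfluids is locally stable.

Landau theory cannot decide case (ii). Expanding $f$ about a mixture at
$\nu=\nu_c$ and eliminating $n_b$ gives the quartic term
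$\frac12|F_{xx}|\Delta^4(1-g\kappa_+)/(1-g\kappa_-)$, which is negative inside
this range. Equation~(\ref{main1}) shows that the resulting first-order
transition always expels all the bosons from the superfluid.

We now prove that \emph{for $1/a_f\le0$ both $\kappa_-(T)$ and $\kappa_+(T)$
increase strictly from $0$ to $\infty$.} Put
$A(\nu,T)=F_x(\nu,0)-1/\lambda_f$, so that the critical line is
$A=-1/\lambda_f\ge0$. The functions $A$, $\kappa_0$ and $J$ are homogeneous of
degree $1/2$ in $(\nu,T)$, and direct differentiation gives
$A_T=-\kappa_0/2T$. Euler's relation then yields
\begin{equation}
2\nu A_\nu=A+\kappa_0,\qquad
\frac{d\nu_c}{dT}=\frac{\nu_c}{T}\,\frac{\kappa_0}{A+\kappa_0}. \label{euler}
\end{equation}
So $\nu_c$ is positive and increasing. For $X=\kappa_0$ or $X=J$, the
derivative along the critical line is
\begin{equation}
2T\frac{dX}{dT}=X-\frac{A}{A+\kappa_0}\,2\nu X_\nu . \label{along}
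\end{equation}

Consider first $J$. For $\nu>0$, Eq.~(\ref{Dp}) with $s=0$ gives
\[
\nu\partial_\nu\ln\frac1{pr}=\frac{\nu}{2r}-\frac{\nu^2}{r^2}\le\frac1{16},
\qquad
\nu\partial_\nu\ln\frac1{p^3r}=\frac{3\nu}{2r}-\frac{\nu^2}{r^2}>0 .
\]
By Eq.~(\ref{second}), $\nu J_\nu\le J/8$, and so $dJ/dT>0$.

For $\kappa_0$, Eq.~(\ref{along}) is positive when
$A\,(2\nu\,\partial_\nu\kappa_0-\kappa_0)<\kappa_0^2$. By scaling we may set
$c=T=1$. Three estimates suffice.

(1) Chebyshev's integral inequality, applied on $[0,2\nu]$ to the two
decreasing factors in Eq.~(\ref{kappa}), gives $\kappa_0\ge\sqrt{2\nu}$.

(2) At $x=0$ we have $p^2=\omega^2/[2(r+\nu)]\ge\omega^2/4r$, so
$pr\ge\omega^{3/2}/2$. Hence
$A_\nu\le\pi\sum_j\omega_j^{-3/2}=\pi^{-1/2}(1-2^{-3/2})\zeta(3/2)<0.96$.
Since $A=-\kappa_0<0$ at $\nu=0$, it follows that $A<\nu$.

(3) Let $\ell(u)=1/[4\cosh^2(u/2)]$, so that
$\kappa_0=2\int_0^\infty\sqrt\varepsilon\,\ell(\xi)\,d\varepsilon$ and
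$\partial_\nu\kappa_0=\int_0^\infty\varepsilon^{-1/2}\ell(\xi)\,d\varepsilon$.
We have $u\ell(u)\le1/4$ and $\int_0^\infty u\ell(u)\,du=\ln2$. Dropping the
negative contribution of $\varepsilon>\nu$, and splitting
$\varepsilon^{-1/2}=1+(\varepsilon^{-1/2}-1)$, we find
\[
2\nu\,\partial_\nu\kappa_0-\kappa_0
=2\int_0^\infty\frac{(\nu-\varepsilon)\,\ell(\nu-\varepsilon)}
{\sqrt\varepsilon}\,d\varepsilon
\le2\ln2+\frac12\int_0^1(\varepsilon^{-1/2}-1)\,d\varepsilon<2 .
\]

Together these give
$A\,(2\nu\,\partial_\nu\kappa_0-\kappa_0)<2\nu\le\kappa_0^2$, so $\kappa_-$ and
$\kappa_+=\kappa_-+J$ both increase. They diverge as $T\to\infty$, because
$\kappa_-\ge\kappa_0(0,T)\propto\sqrt T$. As $T\to0$, the Cooper logarithm
forces $\nu_c\to0$, and so $\kappa_-\to0$. Finally, $\nu_c/T$ is at least its
positive value at unitarity, so $\nu J_\nu\le J/8$ implies
$J\le\mathrm{const}\times T^{3/8}\nu_c^{1/8}\to0$. This completes the proof.

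For $1/a_f\le0$ there are thus unique temperatures $T_1<T_2$ with
\begin{equation}
g\kappa_+(T_1)=1,\qquad g\kappa_-(T_2)=1 . \label{T12}
\end{equation}
Cases (i), (ii) and (iii) occur for $T<T_1$, $T_1\le T\le T_2$ and $T>T_2$,
respectively. \emph{A mixture of two superfluids exists for some choice of
densities if and only if $T<T_1$.} Using the ideal-gas density, as in the
analytic part of Ref.~\cite{Fodor}, amounts to setting $J=0$. This removes
case (ii) and places the limit near $T_2$.

\subsubsection{Quantitative features}

Fix $\mu_f>0$ and $1/a_f\le0$. The critical temperature of the pure fermions
is given by $\nu_c(T_c)=\mu_f$, and a miscibility gap is present exactly when
$\mu_f>\nu_s(T)$. If $T_c<T_1$, there is no gap near $T_c$. If $T_c>T_2$, the
gap is already open above $T_c$. If $T_1<T_c<T_2$, that is,
\begin{equation}
\kappa_-(T_c)<\lambda_b/\lambda_{bf}^2<\kappa_+(T_c), \label{window}
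\end{equation}
the gap opens exactly at $T_c$. Up to its endpoints, Eq.~(\ref{window}) is
therefore the necessary and sufficient condition for the onset of demixing to
mark the onset of superfluidity, as proposed in Ref.~\cite{RBP}.

Inside this window the opening of the gap can be found explicitly. Just below
$T_c$ let $\delta=\mu_f-\nu_c(T)$ and $d=\mu_f-\nu_*>\delta$. The part of the
integral (\ref{H}) above $\nu_c$ is $O(\delta^2)$. The part below is at most
$-(1/g-\kappa_-)(d^2-\delta^2)/2$. Hence $d=O(\delta)$, and to leading order we
may replace $\kappa$ by $\kappa_\pm$:
\[
(g\kappa_+-1)\,\delta^2=(1-g\kappa_-)(d^2-\delta^2)+o(\delta^2).
\]
By the Ehrenfest relation, the specific heat per volume of the pure fermions
at fixed $\mu_f$ jumps by $\delta C=T_cJ\,(d\nu_c/dT)^2$. Therefore
\begin{equation}
n_b^*=(T_c-T)\sqrt{\frac{\delta C}{T_c\,(\lambda_b-\lambda_{bf}^2\kappa_-)}}
+o(T_c-T). \label{linear}
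\end{equation}
The gap opens linearly, with a slope that measures the specific-heat jump.

At its highest temperatures, Ref.~\cite{RBP} placed the edge of the gap where
$\Delta$ vanishes in the mixture, that is, at $\nu=\nu_c$. We have shown that
this holds only at the critical end point. For $T_1\le T<T_c$ the edge lies at
a strictly larger boson density, and the normal mixtures in between are at
best metastable.

The window is not narrow. At unitarity $A=0$ and $\kappa_\pm\propto\sqrt T$.
Equations (\ref{euler}) and (\ref{slope}) give
$\kappa_+/\kappa_-=1+s/2\nu_c>r_0/\nu_c$, so
\begin{equation}
T_2/T_1>1+(\pi T/\nu_c)^2>5,
\end{equation}
where we used the mean-field ratio $\nu_c/T\simeq1.504$ \cite{Nikolic}. For
$T_c\ll\mu_f=k_f^2/2m$ we have $\kappa_-\simeq mk_f/\pi^2$ and
$|F_{xx}|\simeq7\zeta(3)\kappa_-/(16\pi^2T_c^2)$. Equation~(\ref{euler}) then
gives
\begin{equation}
\frac{\kappa_+}{\kappa_-}-1\simeq\frac{\pi^2}{7\zeta(3)}
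\Big(\frac{T_c}{\mu_f}\Big)^2\Big(2+\frac{\pi}{2k_f|a_f|}\Big)^2 .
\end{equation}
Reference~\cite{RBP} used $m=6$~amu, $\mu_f=3.8~\mu$K, $1/k_fa_f=-1.1$,
$T_c=0.11\mu_f$, and boson-boson and boson-fermion scattering lengths of 35
and 230 Bohr radii. For equal masses these leading-order formulas give the
estimates $g\kappa_-\approx0.99$ and $g\kappa_+\approx1.2$, consistent with the
pairing-induced demixing reported there.

\section{Trap Profiles within LDA}
\label{secLDA}

In traps $V_b$ and $V_f$, the LDA assigns to each point the equilibrium phase
at the local chemical potentials $\mu_{b,f}-V_{b,f}(\mathbf r)$. Away from the
line (\ref{binodal}) the minimizer is unique, so it depends continuously on
these potentials. Three conclusions follow for continuous traps of any shape.

(1) The densities and the pairing gap can jump only at the surface of the
condensate. There is no interface inside it.

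(2) The boson density vanishes continuously at that surface where the local
$\mu_f$ is at most $\nu_s$. Elsewhere it drops from $n_b^*$ to zero, while the
fermion density rises from $n(\nu_*)$ to $n(\mu_f)$.

(3) For $1/a_f\le0$ and $T\ge T_1$, the two superfluids occupy disjoint
regions.

Reference~\cite{RBP} proposes to hold the bosons in a double well inside a
uniform Fermi gas. When $\mu_f>\nu_s$, the region emptied of bosons is
$V_b(\mathbf r)>\mu_b-\mu_b^*$. Within the window (\ref{window}), the density
step at its edge appears at $T_c$ and grows according to Eq.~(\ref{linear}).

\section{Effect of Dimensionality on the Phase Diagram}
\label{sec1D}

In one dimension at $T=0$, numerical studies found that bosons, not fermions,
separate from the mixture \cite{BP,RBP}, and that demixing occurs at low
fermion density \cite{Adhikari}. We show that this holds for all couplings
with $\lambda_f<0$, because Eq.~(\ref{main1}) is reversed. We consider uniform
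phases only, since the proof in Sec.~\ref{secq} uses an increasing density of
states.

\medskip\noindent\emph{(1) BCS equation of state:}
Now $\sum_k=c_1\int_0^\infty\varepsilon^{-1/2}d\varepsilon$ with
$c_1=\sqrt{2m}/2\pi$, and Eq.~(\ref{F}) has no subtraction term. Let $K$ and
$\mathsf E$ be the complete elliptic integrals with parameter
$\tau=\frac12(1+\nu/\sqrt{\nu^2+\Delta^2})$. Put $b=2\tau-1$,
$M=\tau(1-\tau)$ and $R=\mathsf E/K-1+\tau$, so that $0<R<\tau$. The
substitution $\varepsilon=\sqrt{\nu^2+\Delta^2}\,\tan^2(\phi/2)$ turns the gap
and number equations into
\begin{equation}
\nu=c_1^2\lambda_f^2\,bK^2,\qquad n=4c_1^2|\lambda_f|\,RK^2 .
\end{equation}
With $dK/d\tau=KR/2M$ and $dR/d\tau=(M-R^2)/2M$, we find that $d\nu/d\tau$ has
the sign of $2M+bR>0$, and
\begin{gather}
\kappa=\frac2{|\lambda_f|}\,\frac{M+R^2}{2M+bR},\qquad
\frac{d\kappa}{d\tau}=-\frac{N}{|\lambda_f|M(2M+bR)^2},\\
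N=2MR\,(4R^2-2bR+b^2)+b\,(M-R^2)^2 .
\end{gather}
For $b\ge0$, $N$ is clearly positive. For $b<0$, $N$ increases with $R$ on
$0<R<\tau<\sqrt M$. Let $t=\sqrt{1-\tau}$. From
$\mathsf E=\int_0^K\mathrm{dn}^2u\,du$ and
$\mathrm{dn}(u)\,\mathrm{dn}(K-u)=t$ we get $\mathsf E\ge tK$, that is,
$R\ge R_0=t(1-t)$. Evaluating $N$ at $R_0$,
\[
N\ge2t^3(1-t)^2\big[4(1+t)R_0^2+(1-t)b^2\big]>0 .
\]
So $\kappa$ decreases strictly from its threshold value $4/(3|\lambda_f|)$,
reached as $\tau\to0$ with $R\simeq\tau/2$.

\medskip\noindent\emph{(2) Exact equation of state:}
For the attractive Gaudin--Yang gas, the dressed charge solves
\[
Z(k)+\int_{-B}^Ba(k-k')Z(k')\,dk'=1,\qquad
a(k)=\frac{\gamma}{\pi(\gamma^2+k^2)},\qquad\gamma=m|\lambda_f| .
\]
We use the standard Bethe-ansatz and Luttinger-liquid relations
\cite{Haldane,Guan}: $n=\frac2\pi\int_{-B}^BZ\,dk$, $dn/dB=4Z(B)^2/\pi$, and
$\kappa=4Z(B)^2/\pi v_s$ with sound velocity $v_s=\pi n/[4mZ(B)^2]$. They give
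$\kappa=16mZ(B)^4/\pi^2n$, so it suffices to show that $Z(B)$ decreases with
$B$.

Let $\Gamma$ be the kernel with Fourier transform $1/(1+e^{\gamma|\omega|})$.
It is a convolution of a Lorentzian and a hyperbolic secant. It is therefore
positive and decreasing in $|k|$, and its integral is $1/2$. Inverting the
convolution on the whole line, we find that $Y(k)=Z(B+k)$ satisfies
\[
Y(k)=\frac12+\int_0^\infty\big[\Gamma(k-k')+\Gamma(k+k'+2B)\big]Y(k')\,dk',
\qquad k\ge0 .
\]
The Neumann series converges, and each term is positive and nonincreasing in
$B$. So $\kappa$ again decreases strictly, now from $+\infty$.

\medskip
In both cases $W$ has at most one concave interval, and it lies directly next
to the fermion-free range $\nu\le\nu_c$. There is at most one local minimum
with fermions and at most one without. \emph{Every coexistence in one
dimension therefore involves the pure Bose gas}, just as every coexistence in
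three dimensions involves the pure Fermi gas.

With the BCS equation of state, the gases mix at all densities if and only if
$\lambda_{bf}^2\le\frac34\lambda_b|\lambda_f|$. For the parameters of
Ref.~\cite{BP} the threshold is $|\lambda_f|=5.16$, and that work indeed finds
separation at $|\lambda_f|=4$ and none at $6$. The threshold is, however, an
artifact of the BCS approximation. With the exact equation of state, $\kappa$
diverges at low density, so sufficiently dilute fermions demix for any $g>0$.

\section{Conclusions}

We have determined the phase diagram of the mean-field Bose-Fermi superfluid
mixture in three dimensions for all parameters. Phase separation always
involves the pure Fermi gas, Eq.~(\ref{criterion}) decides miscibility, and
every equilibrium mixture is stable against small perturbations at all
wavelengths. For $1/a_f\le0$, Eq.~(\ref{T12}) gives both the highest
temperature of a doubly superfluid mixture and the range in which demixing
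signals pairing.

These statements are exact for the model (\ref{free}), and they have three
limitations. First, we have not compared the uniform phases with modulated
states of large amplitude. Second, the model treats all bosons as condensed.
The exclusion of two condensed phases survives a thermal cloud, but results
such as Eq.~(\ref{linear}) apply to a real gas only while $n_b^*$ is well above
the critical density for condensation. Third, pair fluctuations are omitted.
In the unitary gas they produce a peak in the compressibility near $T_c$
\cite{Ku}, which can violate Eq.~(\ref{main1}). An interface between two
Bose-condensed phases in three dimensions would thus be a qualitative signature
of physics beyond this mean-field theory.

\end{document}
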